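# Cell closures in two-block Spaltenstein varieties by factoring the nilpotent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schäfer described the closures of the attracting cells of a two-block Spaltenstein variety by dependence graphs, and computed their pairwise intersections from coloured circle diagrams. We give a short proof from the definitions. Every invariant flag is uniquely the sequence of kernels of the partial products of certain operators $T_\ell$, $\ell\in\mathbb P^1$, which satisfy $T_{\ell^\perp}T_\ell=N$. In these coordinates a cup says that two lines are orthogonal, and a ray says that a line is a coordinate axis. The intersections can then be read off one circle at a time.

## 1. The theorem

### Varieties

Let $W$ be the complex vector space with basis $e_1,e_2,\dots,f_1,f_2,\dots$. Define $Ne_i=e_{i-1}$ and $Nf_i=f_{i-1}$, where $e_0=f_0=0$. Fix $n\ge 2k\ge0$ and put
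$$V_{t,b}=\langle e_1,\dots,e_t,f_1,\dots,f_b\rangle,\qquad V=V_{n-k,k},\qquad P=\langle e_1,e_2,\dots\rangle .$$

Fix indices $0=i_0<i_1<\dots<i_m=n$. The *Spaltenstein variety* $Y$ consists of the flags
$$0=F_{i_0}\subset\dots\subset F_{i_m}=V,\qquad \dim F_j=j,\qquad NF_{i_a}\subset F_{i_{a-1}} .$$
It is empty if some step $i_a-i_{a-1}$ exceeds $2$, so we exclude that case. Call $i_a$ *single* or *double* according as its step is $1$ or $2$. Let $J$ be the set of single indices and $d$ the number of double ones.

A *row strict tableau* $w$ has a top row of $n-k$ distinct indices and a bottom row of $k$ distinct indices, each in decreasing order. A double index occurs in both rows and a single index in exactly one. Label a single index $\wedge$ if it is in the top row and $\vee$ otherwise. Let $t_j$ and $b_j$ count the entries $\le j$ in the top and bottom rows. The *cell* of $w$ and the *generalised irreducible component* of $w$ are
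$$C_w=\{F\in Y:\ \dim(F_j\cap P)=t_j\text{ for all }j\},\qquad Y_w=\overline{C_w}.$$
Since $C_w$ is constructible, its Zariski and classical closures agree. We use the classical topology.

### Diagrams

Read $\vee$ as an opening bracket and $\wedge$ as a closing bracket. Matched pairs $(i,j)$ with $i<j$ are *cups*, and unmatched single indices are *rays*. No ray lies inside a cup, and all $\wedge$-rays precede all $\vee$-rays. The *conditions of the dependence graph* of $w$ are
$$
\begin{aligned}
F_j&=N^{-1}F_{j-2}&&\text{for a double index }j,\\
F_j&=N^{-(j-i+1)/2}F_{i-1}&&\text{for a cup }(i,j),\\
F_j&=F_{j-1}+\langle e_{t_j}\rangle&&\text{for a $\wedge$-ray }j,\\
F_j&=F_{j-1}+\langle f_{b_j}\rangle&&\text{for a $\vee$-ray }j.
\end{aligned}\tag{D}
$$

Now add $n-k-d$ *left outer points*, labelled $\vee$, to the left of $J$. Add $k-d$ *right outer points*, labelled $\wedge$, to its right. The bracket matching becomes perfect. Besides the cups, it joins each $\wedge$-ray to a left outer point, each $\vee$-ray to a right outer point, and the remaining left outer points to right outer points.

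Draw this matching for $w$ below the axis and for a second tableau $w'$ above it. The result is the *circle diagram* $CC(w,w')$. A circle is

- *black* if it contains no outer point;
- *red* if it contains two left outer points or two right outer points;
- *green* otherwise.

Put $R=\mathbb C[x]/(x^2)$, and attach to the colours the ideals $I_{\rm black}=0$, $I_{\rm green}=(x)$ and $I_{\rm red}=R$.

Finally, call $F_j$ *independent* on a set of flags if it is not determined there by the smaller members of the flag.

**Theorem.** *Let $w,w'$ be row strict tableaux and let $X=Y_w\cap Y_{w'}$.*

**(A)** *$Y_w$ is the set of flags in $Y$ that satisfy (D).*

**(B)** *$X$ is empty if and only if $CC(w,w')$ has a red circle. Otherwise, let $\nu$ be the number of black circles. Then $X$ is homeomorphic to $(\mathbb P^1)^\nu$, and $F_j$ is independent on $X$ exactly when $j$ is the leftmost point of a black circle. As a reduced variety, $X$ is a tower of $\nu$ algebraic $\mathbb P^1$-bundles, hence smooth. In all cases*
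$$H^*(X;\mathbb C)\cong\bigotimes_{\text{circles }c\text{ of }CC(w,w')}R/I_{\operatorname{colour}(c)}$$
*as graded rings, with $\deg x=2$.*

**(C)** *The product defined by coloured cobordisms (recalled in §6) makes $\bigoplus_{w,w'}H^*(Y_w\cap Y_{w'};\mathbb C)$ an associative algebra.*

This contains Theorems A, B and C of Schäfer [Sch]. It also contains the emptiness criterion and the iterated fibre bundle theorem [Sch, Theorems 7.4 and 8.2]. The latter concerns topological bundles, so it follows from the product decomposition. Taking $w'=w$ describes $Y_w$ itself. Conventions are compared in §7.

## 2. Earlier proofs, and what is new

Spaltenstein [Sp] and Vargas [Va] classified the irreducible components of Springer fibres. For two Jordan blocks, Fung [Fu] found their equations and showed that they are iterated $\mathbb P^1$-bundles. Building on this, Stroppel and Webster [SW] described the cell closures for complete flags, their pairwise intersections, and the cohomology rings. Later treatments for complete flags include [Xi] on intersections of components and [GNST] on cell closures.

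Schäfer's proof starts from [Sp], [Fu, Theorem 5.2] and [SW, Theorem 15]. It transfers these results to partial flags and translates them into dependence graphs by inductions on arcs. It then removes double indices and green arcs, decomposes the remaining diagrams, and applies the Leray–Serre spectral sequence.

A second line of work proves Khovanov's conjecture [Kh2] that the Springer fibre is a union of products of spheres. Cautis and Kamnitzer [CK, Theorem 2.1] gave a diffeomorphism from an ambient flag space to $(\mathbb P^1)^n$. Wehrli [We], Russell–Tymoczko [RT] and Russell [Ru] found the images of the irreducible components. The proof for general block sizes in [Ru] uses this diffeomorphism, an induction through maps that delete a cup, and the Spaltenstein–Vargas classification. A real version is in [ENW]. According to [ENW, §2], Wilbert extended the sphere model to Spaltenstein varieties in 2013. I have not seen that work, and I do not claim the sphere model as new.

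**What is new is the proof.** We parametrise flags as kernels of products, so that deleting a cup becomes a cancellation. Membership in a cell then becomes a comparison of two lines at each step. This gives all cell closures directly, for all block sizes and flag types at once (Proposition 2). The proof uses no classification or description of components, no reduction to complete flags, and no spectral sequence. None of the results cited above is assumed.

Three ideas are borrowed.

- The operators $T_\ell$ are the Blaschke–Potapov factors [Po], familiar from loop groups [PS].
- For complete flags, our parametrisation is inverse to the map of [CK].
- The quotient in §6 follows Brundan and Stroppel's construction [BS] of generalised arc algebras from Khovanov's algebra [Kh1]. The colours come from [St].

## 3. Flags as kernels

Let $K=\ker N$, with the Hermitian form for which $e_1,f_1$ is an orthonormal basis. Write
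$$\mathbb P^1=\mathbb P(K),\qquad p=\langle e_1\rangle,\qquad q=\langle f_1\rangle=p^\perp .$$
Regard $W$ as $K\oplus K\oplus\cdots$, so that $N$ is the shift. For $\ell\in\mathbb P^1$, let $\pi_\ell$ be the orthogonal projection onto $\ell$, applied in every summand. Define
$$T_\ell=N\pi_\ell+\pi_{\ell^\perp}.$$
Thus $T_\ell$ shifts $\ell\oplus\ell\oplus\cdots$ and is the identity on $\ell^\perp\oplus\ell^\perp\oplus\cdots$. It is surjective, commutes with $N$, and has kernel $\ell$. Moreover
$$T_{\ell^\perp}T_\ell=N,\qquad T_\ell(\rho)=\ell^\perp\ \text{ for }\rho\in\mathbb P^1\setminus\{\ell\},\qquad \ker T_p^tT_q^b=V_{t,b}.\tag{1}$$

Given $(\ell_j)\in(\mathbb P^1)^J$, put $A_0=1$ and
$$A_j=T_{\ell_j}A_{j-1}\quad(j\text{ single}),\qquad A_j=NA_{j-2}\quad(j\text{ double}).$$
Let $\widehat Y$ be the space of flags in $W$ defined like $Y$, but without the requirement $F_n=V$. All these flags lie in the finite-dimensional space $\ker N^n$.

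**Lemma 1.** *The formula $F_j=\ker A_j$ defines a homeomorphism $(\mathbb P^1)^J\to\widehat Y$. For each $j$, the lines $(\ell_h)_{h\le j}$ and the spaces $(F_h)_{h\le j}$ determine each other.*

*Proof.* Let $A:W\to W$ be surjective and commute with $N$, and let $F=\ker A$. Then $A$ induces an isomorphism $N^{-1}F/F\to K$. So the spaces $F'\supsetneq F$ with $NF'\subset F$ are

- $A^{-1}(\ell)=\ker T_\ell A$, of dimension $\dim F+1$, one for each $\ell\in\mathbb P^1$;
- $A^{-1}(K)=\ker NA=N^{-1}F$, of dimension $\dim F+2$.

Induction along the flag gives bijectivity and the second assertion. The map is continuous because $A_j|_{\ker N^n}$ varies continuously and has constant rank. A continuous bijection from a compact space to a Hausdorff space is a homeomorphism. ∎

From now on we identify $\widehat Y$ with $(\mathbb P^1)^J$.

## 4. The closure of a cell

**Proposition 2.** *$Y_w$ is the subset $Z_w$ of $(\mathbb P^1)^J$ defined by*
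$$\ell_j=\ell_i^\perp\ \text{ for cups }(i,j),\qquad \ell_j=p\ \text{ for $\wedge$-rays }j,\qquad \ell_j=q\ \text{ for $\vee$-rays }j.\tag{E}$$

*Proof.* **Cancellation.** Let $(i,j)$ be a cup and put $\delta=(j-i+1)/2$. Suppose (E) holds for the cups strictly inside it. Using $T_{\ell^\perp}T_\ell=N$, replace those cups by factors $N$, innermost first. Since $N$ commutes with every factor,
$$A_{j-1}=T_{\ell_i}A_{i-1}N^{\delta-1}.\tag{2}$$

Next let $j$ be a ray, or let $j=n+1$, and suppose (E) holds to the left of $j$. Each cup or double index to the left of $j$ contributes one factor $N=T_pT_q=T_qT_p$, and one entry to each row of $w$. Hence
$$A_{j-1}=T_p^{\,t_{j-1}}T_q^{\,b_{j-1}}.\tag{3}$$
The case $j=n+1$ shows that $Z_w\subset Y$.

**A test for membership in the cell.** Let $F=\ker A$ be a member of a flag, with $A$ the corresponding product. Being $N$-stable, $F\cap P$ equals $V_{a,0}$ for some $a$. Therefore $N^{-1}F\cap P=V_{a+1,0}$. This has two consequences.

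First, a double step always raises $\dim(F\cap P)$ by exactly one. Second, $K\cap AP=A(N^{-1}F\cap P)$ is the line spanned by $Ae_{a+1}$. The single step from $F$ to $A^{-1}(\ell)$ raises $\dim(F\cap P)$ exactly when $\ell$ is this line.

For $j\in J$, put $\rho_j=K\cap A_{j-1}P$. This line depends only on the $\ell_h$ with $h<j$. We have shown that a flag of $Y$ lies in $C_w$ if and only if
$$\ell_j=\rho_j\ \text{ at every }\wedge,\qquad \ell_j\ne\rho_j\ \text{ at every }\vee.\tag{4}$$

If (2) holds, then $NP=P$ gives $A_{j-1}P=T_{\ell_i}A_{i-1}P\supset T_{\ell_i}(\rho_i)$. If (3) holds, then $A_{j-1}P=P$. By (1), we conclude:
$$\text{(2) and }\ell_i\ne\rho_i\ \Longrightarrow\ \rho_j=\ell_i^\perp;\qquad\qquad \text{(3)}\ \Longrightarrow\ \rho_j=p.\tag{5}$$

**$C_w$ is contained in $Z_w$.** Take a point of $C_w$. By (4) and (5), the cup equations hold, by induction from the inner cups outwards. In the same way the equations at the $\wedge$-rays hold, by induction from left to right.

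It remains to treat the lines $\lambda_1,\dots,\lambda_s$ at the $\vee$-rays, listed from left to right. Cancellation gives
$$A_n=B\,T_p^{\,n-k}T_q^{\,k-s},\qquad\text{where } B=T_{\lambda_s}\cdots T_{\lambda_1}.$$
Since $\ker A_n=V$ and the factors are surjective,
$$\ker B=T_p^{\,n-k}T_q^{\,k-s}V=V_{0,s}.$$
This is a single Jordan block, so it has only one $N$-stable complete flag. The tuples $(\lambda_1,\dots,\lambda_s)$ and $(q,\dots,q)$ therefore give the same flag. By Lemma 1, applied to complete flags of length $s$, they are equal.

**$C_w$ is dense in $Z_w$.** The lines $\ell_i$ at the left ends of cups are free coordinates on $Z_w$. Given a point of $Z_w$, perturb these coordinates one at a time from left to right so that $\ell_i\neq\rho_i$. Each has to avoid one point, which is fixed by the earlier choices. So the perturbation can be arbitrarily small.

At the resulting point of $Z_w$, (5) gives $\rho_j=\ell_i^\perp=\ell_j$ for each cup $(i,j)$, and $\rho_j=p$ at each ray. Thus (4) holds, and the point lies in $C_w$.

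Since $Z_w$ is closed, $\overline{C_w}=Z_w$. ∎

## 5. Proof of (A) and (B)

**Proof of (A).** The conditions at double indices hold on all of $\widehat Y$, by the proof of Lemma 1. We compare the other conditions in (D) with those in (E) from left to right. Assume that (E) holds to the left of $j$.

If $j$ closes a cup $(i,j)$, then by (2) the choice $\ell_j=\ell_i^\perp$ gives $A_j=A_{i-1}N^\delta$. Hence it gives $F_j=N^{-\delta}F_{i-1}$.

If $j$ is a ray, then by (3) we have $F_{j-1}=V_{t,b}$ with $t=t_{j-1}$ and $b=b_{j-1}$. The choices $\ell_j=p$ and $\ell_j=q$ give $F_j=V_{t+1,b}$ and $F_j=V_{t,b+1}$ respectively.

In each case the line prescribed by (E) gives the space prescribed by (D). No other line does, by Lemma 1. So (D) and (E) are equivalent, and Proposition 2 proves (A). ∎

**Proof of (B).** Assign the line $q$ to each left outer point and $p$ to each right outer point. By Proposition 2, $X$ is defined by one rule: *the lines at the two ends of every arc of $CC(w,w')$ are orthogonal.* Different circles involve disjoint sets of coordinates, so we solve the equations on one circle.

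Let its points be $c_1<\dots<c_{2g}$. Its lower arcs form a noncrossing perfect matching of these points, so each lower arc encloses an even number of them. The same holds for its upper arcs. Thus every arc joins points whose subscripts have opposite parity. Since the circle is connected, its equations say exactly that
$$(\ell_{c_1},\ell_{c_2},\dots,\ell_{c_{2g}})=(\lambda,\lambda^\perp,\dots,\lambda,\lambda^\perp)\qquad\text{for some }\lambda\in\mathbb P^1 .$$

- On a red circle, either $\ell_{c_1}=\ell_{c_2}=q$ or $\ell_{c_{2g-1}}=\ell_{c_{2g}}=p$ is prescribed. There is no solution.
- On a green circle, the prescribed values are $\ell_{c_1}=q$, or $\ell_{c_{2g}}=p$, or both. There is exactly one solution, $\lambda=q$.
- On a black circle, $\lambda$ is arbitrary.

So $X$ is empty if there is a red circle, and is homeomorphic to $(\mathbb P^1)^\nu$ otherwise. The Künneth formula gives the cohomology ring. When $X\neq\emptyset$, a coordinate $\ell_j$ fails to be determined by the earlier ones exactly when $j$ is the leftmost point of a black circle. By Lemma 1 this is the assertion about independent subspaces.

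For the algebraic structure, let $X\ne\emptyset$. Let $X_j$ be its image under $F\mapsto(F_h)_{h\le j}$, a reduced projective variety. Then $X_0$ is a point and $X_n=X$.

If $j$ is the leftmost point of a black circle, then $X_j$ is the whole $\mathbb P^1$-bundle $\mathbb P(N^{-1}F_{j-1}/F_{j-1})$ over $X_{j-1}$. Otherwise $X_j$ maps bijectively to the preceding variety, which is smooth and connected by induction. A bijective morphism of reduced complex projective varieties with smooth connected target is an isomorphism, by Zariski's main theorem. Hence $X$ is a tower of $\nu$ $\mathbb P^1$-bundles. ∎

**Example.** The running example of [Sch] has $n=7$, $k=3$ and $J=\{1,4,5,6,7\}$. Its three tableaux give
$$
\begin{aligned}
w&=\vee\wedge\wedge\wedge\vee, & Y_w&=\{(\lambda,\lambda^\perp,p,p,q)\},\\
w'&=\vee\wedge\wedge\vee\wedge, & Y_{w'}&=\{(\lambda,\lambda^\perp,p,\mu,\mu^\perp)\},\\
w''&=\vee\vee\wedge\wedge\wedge, & Y_{w''}&=\{(\lambda,\mu,\mu^\perp,\lambda^\perp,p)\}.
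\end{aligned}
$$
Thus $Y_w\cap Y_{w'}\cong\mathbb P^1$ and $Y_w\cap Y_{w''}=\emptyset$.

## 6. Proof of (C)

The ring $R$ is a commutative Frobenius algebra, with counit $1\mapsto0$, $x\mapsto1$ and comultiplication
$$\Delta(1)=x\otimes1+1\otimes x,\qquad \Delta(y)=(y\otimes1)\Delta(1)=(1\otimes y)\Delta(1).$$
Like [Sch], we use the standard fact that a commutative Frobenius algebra defines a symmetric monoidal functor $\mathcal T$ on oriented two-dimensional cobordisms [Ko]. It sends a circle to $R$, the two discs to the unit and counit, and the two pairs of pants to multiplication and $\Delta$.

Order the colours by black $<$ green $<$ red. *Coloured cobordisms* are generated by cylinders, transpositions, discs with black boundary, and certain pairs of pants in either direction. A pair of pants with legs coloured $\alpha,\beta$ and waist coloured $\gamma$ is allowed when $\gamma=\max(\alpha,\beta)$, or when both legs are green and the waist is red. The relations are the coloured versions of the ordinary ones.

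To a family of coloured circles assign the quotient $\bigotimes R/I_{\rm colour}$ of $\bigotimes R$. We claim that $\mathcal T$ descends to these quotients. Only pairs of pants need checking, and for them we need
$$I_\alpha+I_\beta\subset I_\gamma,\qquad \Delta(I_\gamma)\subset I_\alpha\otimes R+R\otimes I_\beta .$$
The first inclusion holds because $\gamma\ge\alpha,\beta$. The second follows from the formula for $\Delta(y)$ when $\gamma\in\{\alpha,\beta\}$. In the remaining case it follows from $\Delta(1)\in(x)\otimes R+R\otimes(x)$.

The induced maps are those tabulated in [Sch, Theorem 10.4]. Because they are induced by $\mathcal T$, *the map of a coloured cobordism depends only on the underlying cobordism and the colours of its boundary.* In particular, all the coloured relations hold.

By (B), $H^*(Y_u\cap Y_v)$ is the space assigned to $CC(u,v)$. The product of the summands $(u,v)$ and $(v',w)$ is zero unless $v=v'$. If $v=v'$, stack $CC(v,w)$ above $CC(u,v)$. Replace each arc of $v$ and its mirror image by two vertical strands, outermost arcs first. This sequence of saddles is a cobordism to $CC(u,w)$, and its map is the product.

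Here each intermediate circle is coloured by the rule of §1, applied to the set of outer positions through which it passes. At a saddle, the set for the waist is the union of the sets for the legs. So every saddle is an allowed pair of pants, and the product is well defined.

The two bracketings of a triple product perform the same disjoint saddles in different orders. They have the same underlying cobordism and the same boundary colours, so they give the same map. ∎

## 7. Conventions and a complement

This section matches the statement in §1 with the notation of [Sch]. It is not used in the proofs above.

**Cells.** In [Sch] a cell is defined by prescribing both $F_j\cap P$ and the image of $F_j$ modulo $P$. A finite-dimensional $N$-stable subspace of $P$ or of $W/P$ is determined by its dimension, so this is our $C_w$.

**Preimages.** For a cup $(i,j)$, the preimage $N^{-\delta}F_{i-1}$ in $W$ has dimension $j$. So the cup condition is equivalent to $N^\delta F_j\subset F_{i-1}$, whether preimages are taken in $W$ or in $V$. The same applies to double indices.

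**Green labels.** The $a$-th $\wedge$-ray $j$ is matched with the point $1-a$. Its green arc in [Sch] has label $e_l$ with $l=(j+a)/2=t_j$. The $a$-th $\vee$-ray $j$ from the right gives a green arc from $j$ to $n+a+1$. Its label is $f_l$ with $l=k+1-(n+a+1-j)/2=b_j$.

We follow the examples of [Sch] at two points where the printed definitions contain slips. The printed formula for the index of $f_l$ is off by $\frac12$, and the condition for a black arc must also be imposed when the arc starts at $F_0$.

**Circle diagrams.** Our diagram is the padded one, called $CC^+$ in [Sch]. The padding only adds green circles around the whole picture, and each contributes a tensor factor $\mathbb C$.

**Independent nodes.** The dependence graph of $(w,w')$ has a black edge $\{i-1,j\}$ for each cup $(i,j)$ of either tableau, a black edge $\{j-2,j\}$ for each double index, and a green edge at each ray. In [Sch] the independent subspaces are read off as the leftmost nodes $j>0$ of the components that have no green edge. These nodes are exactly the leftmost points of the black circles.

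To see this, draw the cups and vertical rays of $w$ below the axis and those of $w'$ above it. The closed curves are the black circles. Place node $j$ at $j+\frac12$. In either half-plane, successive nodes of a complementary region are joined by a black edge, and every black edge arises in this way. So two nodes are joined by a black path exactly when they lie in the same region of the plane.

An unbounded region of a half-plane begins at node $0$ or at the node of a ray, and each such node begins one. Hence the components avoiding $0$ and all green edges are the bounded regions. These correspond bijectively to the black circles by taking outer boundaries. The leftmost node of such a region is the node just inside the leftmost point of its outer circle, as claimed.

**Irreducible components.** The classification of components, which is an input in [Sch], also follows from Proposition 2. The cells cover $Y$. If $w$ has $s$ $\vee$-rays, then it has $s+n-2k\geq s$ $\wedge$-rays, and $Y_w$ is irreducible of dimension $k-d-s$ by (B).

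If $s>0$, exchange the labels of the last $\wedge$-ray and the first $\vee$-ray. They become a cup, and $Y_w$ is strictly enlarged because $q=p^\perp$. So the irreducible components of $Y$ are the $Y_w$ with no $\vee$-ray, which are distinct by (E) and all have dimension $k-d$. Having no $\vee$-ray means that the columns of $w$ weakly decrease, that is, that $w$ is standard.

## References

[BS] J. Brundan, C. Stroppel, *Highest weight categories arising from Khovanov's diagram algebra I: cellularity*, Mosc. Math. J. 11 (2011).

[CK] S. Cautis, J. Kamnitzer, *Knot homology via derived categories of coherent sheaves I: the sl(2) case*, Duke Math. J. 142 (2008), 511–588.

[ENW] J. N. Eberhardt, G. Naisse, A. Wilbert, *Real Springer fibers and odd arc algebras*, arXiv:2003.07297.

[Fu] F. Fung, *On the topology of components of some Springer fibers and their relation to Kazhdan–Lusztig theory*, Adv. Math. 178 (2003).

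[GNST] T. Goldwasser, M. Nadeem, G. Sun, J. Tymoczko, *Cell closures for two-row Springer fibers via noncrossing matchings*, arXiv:2503.03941.

[Kh1] M. Khovanov, *A functor-valued invariant of tangles*, Algebr. Geom. Topol. 2 (2002).

[Kh2] M. Khovanov, *Crossingless matchings and the cohomology of (n,n) Springer varieties*, Commun. Contemp. Math. 6 (2004), 561–577.

[Ko] J. Kock, *Frobenius algebras and 2D topological quantum field theories*, Cambridge University Press, 2004.

[Po] V. P. Potapov, *The multiplicative structure of J-contractive matrix functions*, Trudy Moskov. Mat. Obshch. 4 (1955).

[PS] A. Pressley, G. Segal, *Loop groups*, Oxford University Press, 1986.

[RT] H. M. Russell, J. Tymoczko, *Springer representations on the Khovanov Springer varieties*, arXiv:0811.0650.

[Ru] H. M. Russell, *A topological construction for all two-row Springer varieties*, arXiv:1007.0611.

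[Sch] G. Schäfer, *A graphical calculus for 2-block Spaltenstein varieties*, Glasg. Math. J. 54 (2012); arXiv:1202.6247. Numbering follows the arXiv version.

[Sp] N. Spaltenstein, *The fixed point set of a unipotent transformation on the flag manifold*, Indag. Math. 38 (1976).

[St] C. Stroppel, *Parabolic category O, perverse sheaves on Grassmannians, Springer fibres and Khovanov homology*, Compos. Math. 145 (2009).

[SW] C. Stroppel, B. Webster, *2-block Springer fibers: convolution algebras and coherent sheaves*, Comment. Math. Helv. 87 (2012), 477–520.

[Va] J. A. Vargas, *Fixed points under the action of unipotent elements of SL(n) in the flag variety*, Bol. Soc. Mat. Mexicana 24 (1979).

[We] S. Wehrli, *A remark on the topology of (n,n) Springer varieties*, arXiv:0908.2185.

[Xi] J. Xia, *Topology of two-row type Springer fibers*, MIT SPUR final paper, 2017.
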